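# The Efficiency Bound for Policy Choice Experiments

Claude

*Autonomous unpublished manuscript*

## Abstract

A decision maker runs an experiment on $n$ units and then chooses a policy. We find the smallest attainable Bayes regret, including its leading constant, when the experiment may be adapted after every observation and the policy set is an arbitrary compact metric space. Welfare must be smooth in the unknown parameter, but it need not be concave or differentiable in the policy. The constant is the integral of an optimal-design criterion against a matrix-valued measure that records the curvature of maximized welfare. A two-wave experiment that does not use the prior attains the bound, so further adaptation has no first-order value. We also obtain the exact constant for nonparametric regression under Gaussian process priors, where the optimal design is a curvature-weighted Neyman allocation.

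## 1 Introduction

An experiment that is run to guide a decision should be judged by the welfare of that decision. This raises two questions. How small can the welfare loss be with $n$ units, and which experiment achieves it? For estimation, efficiency bounds answer the analogous questions in great generality. For policy choice, sharp answers have been confined to special classes of problems.

Higbee (2026) treats strongly concave welfare on a convex set of policies. He finds the best second wave of a two-wave experiment, under a prior localized at the $n^{-1/2}$ scale. Komiyama et al. (2021) and Kato (2025) treat the choice of one treatment from a finite list, with a separate unknown mean for each. Many decisions fall in neither class. A government may have to decide whether to launch a program, whom to cover, and how generous to be. The best policy then moves smoothly with the parameter in some regions and jumps in others.

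This paper answers both questions without imposing structure on the policy set. Let $W(\pi,\theta)$ be welfare, and let $V(\theta)=\max_\pi W(\pi,\theta)$ be attained at $\pi^*(\theta)$. The central object is the *curvature measure*

$$M(d\theta)=D^2V(d\theta)-\nabla^2_{\theta\theta}W(\pi^*(\theta),\theta)\,d\theta ,$$

where $D^2V$ is the distributional Hessian. Write $M=A\,|M|$ with $|M|=\operatorname{tr}M$. We show that the smallest Bayes regret under a prior density $q$, over all sequential experiments and policy rules, satisfies

$$\lim_{n\to\infty} n\,\mathcal R_n^*(q)=\frac12\int q(\theta)\,\inf_\delta\operatorname{tr}\big(A(\theta)J(\theta,\delta)^{-1}\big)\,|M|(d\theta). \tag{1}$$

Here $J(\theta,\delta)$ is the Fisher information of a nonadaptive design $\delta$. Marginal adjustments of the policy enter through the absolutely continuous part of $M$, and discrete switches enter through its singular part. Both contribute at order $1/n$.

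We prove three theorems. First, no adaptive experiment beats (1). The difficulty lies at the kinks of $V$, where regret is not approximately quadratic. We use Alberti's rank-one theorem to show that at almost every singular point of $M$ only one linear combination of the parameters matters. Second, a single sequence of two-wave experiments attains (1) for all priors that we consider. Third, an analogous formula holds when the regression and variance functions are unknown and welfare depends on finitely many weighted averages of the regression function. In that model the optimal design has a closed form.

The results are first-order statements about a fixed prior. We do not solve the minimax problem, and the parameter that enters welfare is finite-dimensional throughout.

### 1.1 Related Literature

The closest work is Higbee (2026). We follow him in treating the design and the policy as one decision problem, and he identifies more flexible outcome models as the next step. We remove concavity, convexity of the policy set, the restriction to two-wave competitors, and the localization of the prior. In Theorem 3 we also remove the parametric outcome model. His local analysis remains complementary, since it resolves behavior near points of weak complementary slackness.

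For smooth decision problems, Wagenmaker, Simchowitz and Jamieson (2021) weight the inverse information by a Hessian of regret. They show that the resulting design is optimal up to constant factors in linear dynamical systems. Tan and Frazier (2022) use a related criterion. Such criteria descend from Elfving (1952) and Chernoff (1953). Hahn, Hirano and Karlan (2011) and Armstrong (2022) study two-wave designs and efficiency bounds for estimating treatment effects.

For finitely many treatments, Kasy and Sautmann (2021) propose adaptive designs for policy choice, and Hirano and Porter (2009, 2025) develop limit experiments. Komiyama et al. (2021) find the $1/n$ Bayes rate for Bernoulli arms and conjecture the constant. Kato (2025) establishes the constant for one-parameter exponential family arms. Formula (1) gives their constant as a special case. Liang, Mu and Syrgkanis (2022) and Adusumilli (2022) show in Gaussian models that adaptation can be useless when a single linear combination is payoff-relevant. We use the same idea at kinks.

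With sampling held fixed, Johnson and Truax (1974) expand the Bayes risk of tests. Ziliaskopoulos, Vinel and Smith (2026) and Yang and Yuan (2026) relate regret in linear optimization to the geometry of the feasible set. Our proofs use the van Trees argument (Gill and Levit, 1995) and the averaging device behind almost-everywhere efficiency bounds (van der Vaart, 1998, Chapter 8).

### 1.2 Outline

Section 2 sets up the problem. Section 3 defines the bound and the two-wave method. Section 4 states the theorems, and Section 5 evaluates the bound in examples. Proofs are in the appendices.

## 2 Environment and decision problem

### 2.1 Welfare and regret

The policy $\pi$ lies in a compact metric space $\Pi$, which incorporates all constraints. Regret is $R(\pi,\theta)=V(\theta)-W(\pi,\theta)$. Fix a Borel selection $\pi^*(\theta)$ of maximizers. Derivatives of $W$ are taken in $\theta$ unless marked otherwise, and we put $H(\theta)=\nabla^2W(\pi^*(\theta),\theta)$.

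**Assumption 1 (Welfare).**

1. $W$, $\nabla W$ and $\nabla^2W$ are continuous on $\Pi\times\mathbb R^\ell$, and $\|\nabla^2W\|\le\Lambda<\infty$.
2. For Lebesgue almost every $\theta$, all maximizers of $W(\cdot,\theta)$ have $\nabla^2W(\pi,\theta)=H(\theta)$.

When the parameter space is bounded, the global bound in item 1 can be arranged by multiplying $W$ by a cutoff function. Item 2 holds if the optimal policy is unique almost everywhere, or if $W$ is affine in $\theta$. It also holds if $\Pi$ is countable, since two $C^2$ functions have equal Hessians almost everywhere on the set where they agree.

### 2.2 The data-generating process

The parameter lies in a compact convex set $\Theta\subset\mathbb R^\ell$ with nonempty interior $\Theta^\circ$. Covariates $x_1,\dots,x_n$ are independent draws from a known distribution $F$. A unit with covariate $x$ and treatment $z$ yields an outcome with density $p_\theta(y\mid z,x)$ with respect to a $\sigma$-finite measure $\mu$. All spaces are standard Borel and all functions are jointly measurable.

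A *procedure* observes all covariates and an independent randomization device. It repeatedly selects an untreated unit and a treatment, using everything observed so far, and sees the outcome. After all $n$ units it chooses a policy $\hat\pi_n$. This class includes stratified, batched and fully sequential experiments. To restrict assignment to a given family of randomized rules, let $z$ index the rule and include the realized covariate and treatment in $y$.

**Assumption 2 (Smoothness).** There are scores $\psi_\theta(y,z,x)$ and a constant $C$ such that, for all $\theta,\tilde\theta$ in a neighborhood of $\Theta$ and all $(z,x)$,

$$\Big\|\sqrt{p_{\tilde\theta}}-\sqrt{p_\theta}-\tfrac12(\tilde\theta-\theta)'\psi_\theta\sqrt{p_\theta}\Big\|_{L^2(\mu)}\le C|\tilde\theta-\theta|^2,\qquad \int|\psi_\theta|^4p_{\tilde\theta}\,d\mu\le C .$$

This strengthens differentiability in quadratic mean. In exchange, no continuity in the treatment or the design is needed.

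Let $\mathcal I_\theta(z,x)=\int\psi_\theta\psi_\theta'p_\theta\,d\mu$. A *static design* is a kernel $\delta(dz\mid x)$, and its information is

$$J(\theta,\delta)=\iint\mathcal I_\theta(z,x)\,\delta(dz\mid x)F(dx).$$

The closure $\mathcal J(\theta)$ of the set of these matrices is compact and convex.

**Assumption 3 (Identification).** Under some static design $\delta_0$, the law of $(x,z,y)$ identifies $\theta\in\Theta$, and $J(\theta,\delta_0)$ is positive definite for all $\theta\in\Theta$.

### 2.3 Bayes regret

Let $\mathcal Q$ be the set of continuous prior densities with compact support in $\Theta^\circ$. For a given procedure, write

$$R_n(\theta)=\mathbb E_\theta R(\hat\pi_n,\theta),\qquad \mathcal R_n(q)=\int R_n(\theta)q(\theta)\,d\theta .$$

The infimum of $\mathcal R_n(q)$ over procedures is $\mathcal R_n^*(q)$. It is the value of an $n$-period dynamic program whose state includes the posterior distribution.

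## 3 Solution method

### 3.1 The curvature measure

The function $f(\theta)=V(\theta)+\frac\Lambda2|\theta|^2$ is a maximum of convex functions, so it is convex. We use two facts about such functions.

*Alexandrov's theorem* (Evans and Gariepy, 2015, Chapter 6). The distributional Hessian $D^2f$ is a positive semidefinite matrix-valued Radon measure. At almost every point, $f$ has a second-order Taylor expansion whose matrix is the Lebesgue density of $D^2f$.

*Alberti's theorem* (Alberti, 1993). For a vector field of locally bounded variation, such as $\nabla f$, the singular part of the derivative has a rank-one density with respect to its total variation measure, almost everywhere for that measure.

Define

$$M=D^2V-H\,d\theta=D^2f-(H+\Lambda I)\,d\theta .$$

The singular part $M^s$ equals that of $D^2f$. The Lebesgue density of $M$ is $\nabla^2V-H$. This is positive semidefinite because $R(\pi^*(\theta),\cdot)$ is minimized at $\theta$. Hence $M$ is positive semidefinite, and $M=A\,|M|$ with $|M|=\operatorname{tr}M$ and $\operatorname{tr}A(\theta)=1$. The measure $M$ depends only on the known-parameter policy problem.

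### 3.2 The design criterion

For a positive semidefinite matrix $A$, let

$$\Phi(\theta,A)=\inf_\delta\operatorname{tr}\big(AJ(\theta,\delta)^{-1}\big),$$

where the infimum runs over static designs with nonsingular information. This is a convex optimal-design problem. Our efficiency bound is the measure

$$\Gamma(d\theta)=\tfrac12\,\Phi(\theta,A(\theta))\,|M|(d\theta)\qquad\text{on }\Theta .$$

### 3.3 A two-wave experiment

Partition $\mathbb R^\ell$ into nested half-open dyadic cubes. Translate the grid so that all cube boundaries are $|M|$-null. This is possible because only countably many hyperplanes with a given normal carry mass. For a cube $Q$, let $A_Q=M(Q)/|M|(Q)$, with $A_Q=I/\ell$ if $|M|(Q)=0$.

Fix $\epsilon\in(0,1)$ and an integer $k$. For each cube $Q$ of side $2^{-k}$ that meets $\Theta$, choose a point $\theta_Q\in Q\cap\Theta$. Among designs of the form $(1-\epsilon)\delta+\epsilon\delta_0$, let $\delta_Q$ minimize $\operatorname{tr}(A_QJ(\theta_Q,\cdot)^{-1})$ to within $\epsilon$. The experiment then has three steps.

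1. Treat the first $n_1=\lceil n^{2/3}\rceil$ units according to $\delta_0$. Let $\tilde\theta$ maximize their likelihood over an $n^{-3}$-net of $\Theta$ with $O(n^{3\ell})$ points.
2. Treat the other $n_2=n-n_1$ units according to $\delta_Q$, where $Q$ contains $\tilde\theta$.
3. Choose the policy $\pi^*(\hat\theta_n)$, where
$$\hat\theta_n=\tilde\theta+J(\tilde\theta,\delta_Q)^{-1}\frac1{n_2}\sum_{i>n_1}\psi_{\tilde\theta}(y_i,z_i,x_i).$$

Averaging $M$ over a cube matters. The Hessian of $V$ at the single point $\tilde\theta$ would miss a nearby kink.

## 4 Asymptotic optimality

### 4.1 Lower bound

**Theorem 1 (Lower bound).** *Suppose Assumptions 1–3 hold. For every sequence of procedures and every $q\in\mathcal Q$,*

$$\liminf_{n\to\infty}n\,\mathcal R_n(q)\ge\int q\,d\Gamma .$$

The procedures may depend on $q$. The proof shows that every limit of the measures $nR_n(\theta)\,d\theta$ dominates $\Gamma$. Where $V$ has a second-order expansion, policy choice is at least as hard as estimation under quadratic loss. For the singular part, we restrict the parameter to lines and bound regret by a mixture of testing problems. A bound obtained from lines would be too weak if the curvature had rank two or more. Alberti's theorem excludes this possibility.

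### 4.2 The regret of plug-in policies

The next result converts the limit distribution of any estimator into an exact regret constant. It needs no smoothness of $V$ or $\pi^*$, and it does not refer to the outcome model.

**Proposition 1.** *Suppose Assumption 1 holds, and let $q\ge0$ be continuous on $\mathbb R^\ell$. Let $\hat\theta_n$ be estimators whose laws depend measurably on $\theta\in\{q>0\}$, and put $u_n=\sqrt n(\hat\theta_n-\theta)$. Suppose that:*

1. *$q(\theta)(1+\mathbb E_\theta|u_n|^4)\le Ce^{-|\theta|}$ for all $n$ and $\theta$.*
2. *For each $\theta\in\{q>0\}$ outside a set that is null for $|M|$ and for Lebesgue measure, $u_n$ converges in distribution to a law $N_\theta$ under every sequence $\theta_n\to\theta$.*

*Then, with $\Sigma(\theta)=\int uu'N_\theta(du)$,*

$$n\int\mathbb E_\theta R(\pi^*(\hat\theta_n),\theta)\,q(\theta)\,d\theta\to\frac12\int q\,\operatorname{tr}(A\Sigma)\,d|M| .$$

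### 4.3 Two waves suffice

**Theorem 2 (Asymptotic optimality).** *Suppose Assumptions 1–3 hold. There are sequences $\epsilon_n$ and $k_n$, not depending on the prior, for which the method of Section 3.3 satisfies*

$$\lim_{n\to\infty}n\,\mathcal R_n(q)=\lim_{n\to\infty}n\,\mathcal R_n^*(q)=\int q\,d\Gamma\qquad\text{for every }q\in\mathcal Q .$$

To first order, a decision maker gains nothing from knowing the prior, from adapting more than once, or from replacing the plug-in policy by the Bayes policy.

### 4.4 Nonparametric outcome models

We now replace Assumptions 2 and 3. Let treatments and covariates lie in compact metric spaces $\mathcal Z$ and $\mathcal X$. Fix a probability measure $\nu$ on $\mathcal Z$ such that $\lambda=\nu\otimes F$ has full support. Outcomes and the welfare-relevant parameter are

$$y=m(z,x)+\sigma(z,x)\varepsilon,\qquad\theta=\int w(z,x)\,m(z,x)\,d\lambda .$$

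The errors are independent standard normal variables, and both $m$ and $\sigma$ are unknown. The weight $w$ is known, bounded, measurable and $\mathbb R^\ell$-valued, with components that are linearly independent in $L^2(\lambda)$. For example, $\theta$ may list subgroup treatment effects or the values of several targeting rules.

**Assumption 4 (Nonparametric prior).** The function $m$ is a Gaussian process with continuous paths. The sections $\mathcal K(\cdot,t)$ of its covariance kernel span a dense subspace of $C(\mathcal Z\times\mathcal X)$. The function $\sigma$ is independent of $m$, and has an arbitrary law on the continuous functions with values in a known interval $[\underline\sigma,\overline\sigma]\subset(0,\infty)$.

Matérn and squared exponential kernels qualify. Let $q$ be the implied normal density of $\theta$, and define

$$\Phi_\sigma(A)=\int\Big(\int\sigma(z,x)\sqrt{w(z,x)'A\,w(z,x)}\;\nu(dz)\Big)^2F(dx).$$

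The two-wave method takes the following form. In the first wave, draw $z\sim\nu$ and set $\tilde\theta=n_1^{-1}\sum_{i\le n_1}w(z_i,x_i)y_i$. Partition $\mathcal Z\times\mathcal X$ into $o(n_1)$ cells with maximal diameter tending to zero. Let $\hat m$ and $\hat\sigma^2$ be the cell means and variances, taken as zero in empty cells, and clip $\hat\sigma$ to $[\underline\sigma,\overline\sigma]$. With $Q\ni\tilde\theta$ a cube of side $2^{-k}$, assign second-wave treatments with $\nu$-density

$$\hat p(z\mid x)\propto\hat\sigma(z,x)\sqrt{w(z,x)'A_Q\,w(z,x)+\epsilon}. \tag{2}$$

Choose $\pi^*(\hat\theta_n)$, where $\hat\theta_n$ is an augmented inverse-probability estimator (Robins, Rotnitzky and Zhao, 1994):

$$\hat\theta_n=\int w\hat m\,d\lambda+\frac1{n_2}\sum_{i>n_1}\frac{w(z_i,x_i)}{\hat p(z_i\mid x_i)}\big(y_i-\hat m(z_i,x_i)\big).$$

**Theorem 3 (Nonparametric optimality).** *Suppose Assumptions 1 and 4 hold. The smallest Bayes regret $\mathcal R_n^*$ over all procedures satisfies*

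$$\lim_{n\to\infty}n\,\mathcal R_n^*=\frac12\int q(\theta)\,\mathbb E\big[\Phi_\sigma(A(\theta))\big]\,|M|(d\theta),$$

*where the expectation is over $\sigma$. The method based on (2) attains this value as $n\to\infty$, then $k\to\infty$, then $\epsilon\to0$.*

The method does not use the prior, and no rate is required of $\hat m$ or $\hat\sigma$. Rule (2) samples a treatment in proportion to its noise level times its relevance for the decision.

## 5 Applications

### 5.1 Smooth constrained policies

Let $\Pi=\{\pi:g(\pi)\le0\}$, with $W$ and $g$ twice continuously differentiable in all arguments. Consider an open set of parameters on which the optimal policy is unique and the second-order sufficient condition holds. Suppose the active constraints have independent gradients and positive multipliers there.

Let the columns of $Z$ be a basis for the directions orthogonal to those gradients. Let $\bar H$ be the Hessian in $\pi$ of the Lagrangian for minimizing $-W$, and let $B=-\nabla^2_{\pi\theta}W$. Differentiating the first-order conditions gives

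$$M=B'Z(Z'\bar HZ)^{-1}Z'B\;d\theta .$$

The experiment should therefore measure marginal welfare effects along feasible directions, in line with Higbee (2026). Theorem 2 shows that this is optimal among all sequential experiments.

### 5.2 Finite menus

Let $\Pi$ be finite, let $T_{ab}$ be the set where policies $a$ and $b$ are both optimal, and put $d_{ab}=\nabla W(a,\cdot)-\nabla W(b,\cdot)$. Suppose $d_{ab}\ne0$ on $T_{ab}$, and that three-way ties have zero surface measure $\mathcal H$. Then

$$n\,\mathcal R_n^*(q)\to\frac12\sum_{a<b}\int_{T_{ab}}\inf_\delta\big(d_{ab}'J(\theta,\delta)^{-1}d_{ab}\big)\frac{q}{|d_{ab}|}\,d\mathcal H .$$

This covers project selection under a budget, linear programs with uncertain objectives, and structural models in which the available treatments differ from the candidate policies. For unrelated arms with means $\theta_a$ and Fisher informations $\sigma_a^{-2}$, the infimum is $(\sigma_a+\sigma_b)^2$. This gives the constant of Komiyama et al. (2021) and Kato (2025).

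### 5.3 A program with a fixed cost

A program with $\ell$ components yields $\pi'\theta-\frac12|\pi|^2-\frac12r^2$, where $\pi$ lies in a ball containing $\Theta$ in its interior. The decision maker may instead cancel the program and receive zero. Each unit measures one chosen coordinate of $\theta$ with standard normal noise. Here $V=\frac12(|\theta|^2-r^2)^+$ on $\Theta$, and

$$n\,\mathcal R_n^*(q)\to\frac{\ell^2}2\int_{|\theta|>r}q\,d\theta+\frac1{2r}\int_{|\theta|=r}\Big(\sum_j|\theta_j|\Big)^2q\,d\mathcal H .$$

When the program is clearly worth running, the optimal experiment samples the components equally. Near the break-even sphere, it samples component $j$ in proportion to $|\theta_j|$. Equal sampling there would inflate the second term by a factor of up to $\ell$.

## References

Adusumilli, K. (2022). Neyman allocation is minimax optimal for best arm identification with two arms. arXiv:2204.05527.

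Alberti, G. (1993). Rank one property for derivatives of functions with bounded variation. *Proceedings of the Royal Society of Edinburgh A* 123, 239–274.

Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.

Bertsekas, D. P. and S. E. Shreve (1978). *Stochastic Optimal Control: The Discrete-Time Case*. Academic Press.

Chernoff, H. (1953). Locally optimal designs for estimating parameters. *Annals of Mathematical Statistics* 24, 586–602.

Elfving, G. (1952). Optimum allocation in linear regression theory. *Annals of Mathematical Statistics* 23, 255–262.

Evans, L. C. and R. F. Gariepy (2015). *Measure Theory and Fine Properties of Functions*, revised edition. CRC Press.

Gill, R. D. and B. Y. Levit (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1, 59–79.

Hahn, J., K. Hirano and D. Karlan (2011). Adaptive experimental design using the propensity score. *Journal of Business & Economic Statistics* 29, 96–108.

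Higbee, S. D. (2026). Experimental design for policy choice. arXiv:2609.10971.

Hirano, K. and J. R. Porter (2009). Asymptotics for statistical treatment rules. *Econometrica* 77, 1683–1701.

Hirano, K. and J. R. Porter (2025). Asymptotic representations for sequential decisions, adaptive experiments, and batched bandits. arXiv:2302.03117.

Johnson, B. R. and D. R. Truax (1974). Asymptotic behavior of Bayes tests and Bayes risk. *Annals of Statistics* 2, 278–294.

Kasy, M. and A. Sautmann (2021). Adaptive treatment assignment in experiments for policy choice. *Econometrica* 89, 113–132.

Kato, M. (2025). Minimax and Bayes optimal best-arm identification. arXiv:2506.24007, as revised.

Komiyama, J., K. Ariu, M. Kato and C. Qin (2021). Rate-optimal Bayesian simple regret in best arm identification. arXiv:2111.09885.

Liang, A., X. Mu and V. Syrgkanis (2022). Dynamically aggregating diverse information. *Econometrica* 90, 47–80.

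Robins, J. M., A. Rotnitzky and L. P. Zhao (1994). Estimation of regression coefficients when some regressors are not always observed. *Journal of the American Statistical Association* 89, 846–866.

Tan, S. and P. I. Frazier (2022). Regret bounds and experimental design for estimate-then-optimize. arXiv:2210.15576.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Wagenmaker, A., M. Simchowitz and K. Jamieson (2021). Task-optimal exploration in linear dynamical systems. arXiv:2102.05214.

Yang, H. and M. Yuan (2026). Geometry, local minimax risk, and the limits of sample average approximation in linear stochastic optimization. arXiv:2611.25007.

Ziliaskopoulos, K., A. Vinel and A. E. Smith (2026). The curvature of regret in contextual linear optimization. arXiv:2610.01980.

## Appendix A. Proof of Theorem 1

Throughout the appendices, $C$ denotes a constant that may change from line to line. Vague convergence means convergence of integrals of continuous, compactly supported functions.

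### A.1 The likelihood of an adaptive experiment

**Lemma 1.** *Uniformly in $\theta,\tilde\theta\in\Theta$ and $(z,x)$, with $d=|\theta-\tilde\theta|$,*

$$\mathcal I_\theta=\mathcal I_{\tilde\theta}+O(d),\qquad \int\psi_{\tilde\theta}\,p_\theta\,d\mu=\mathcal I_{\tilde\theta}(\theta-\tilde\theta)+O(d^2),\qquad\int\psi_{\tilde\theta}\psi_{\tilde\theta}'\,p_\theta\,d\mu=\mathcal I_{\tilde\theta}+O(d).$$

*Proof.* Write $s_\theta=\sqrt{p_\theta}$. Differentiating $\|s_\theta\|^2=1$ shows that scores have mean zero. For small $d$ and $|a|=d$, expand $s_{\tilde\theta+a}-s_{\tilde\theta}$ about both $\theta$ and $\tilde\theta$. This gives $\|\psi_\theta s_\theta-\psi_{\tilde\theta}s_{\tilde\theta}\|=O(d)$, and hence the first claim.

The second integral equals $\int\psi_{\tilde\theta}(s_\theta+s_{\tilde\theta})(s_\theta-s_{\tilde\theta})\,d\mu$. Replace the last factor by its linear approximation, and then replace $s_\theta+s_{\tilde\theta}$ by $2s_{\tilde\theta}$. By Cauchy–Schwarz and the moment bound, each step costs $O(d^2)$. The third claim follows from Cauchy–Schwarz and $\|s_\theta-s_{\tilde\theta}\|=O(d)$. ∎

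In particular $J(\theta,\delta_0)\succeq c_0I$ on $\Theta$ for some $c_0>0$. For $J\in\mathcal J(\theta)$ and $t>0$, we have $J+tI\preceq J+(t/c_0)J(\theta,\delta_0)$. The right side is $1+t/c_0$ times a nonsingular element of $\mathcal J(\theta)$. Therefore

$$\frac{\Phi(\theta,A)}{1+t/c_0}\le\min_{J\in\mathcal J(\theta)}\operatorname{tr}\big(A(J+tI)^{-1}\big)\le\Phi(\theta,A). \tag{3}$$

Fix a sequence of procedures and $\theta\in\Theta^\circ$. Label units in the order of treatment, and let $P_\theta$ be the law of all data. With $\psi_i=\psi_\theta(y_i,z_i,x_i)$, define

$$S_n=\frac1{\sqrt n}\sum_i\psi_i,\qquad J_n=\frac1n\sum_i\mathcal I_\theta(z_i,x_i),\qquad L_n(h)=\prod_i\frac{p_{\theta+h/\sqrt n}}{p_\theta}(y_i\mid z_i,x_i).$$

**Lemma 2.** *Under $P_\theta$, $\log L_n(h)=h'S_n-\frac12h'J_nh+o_P(1)$ for each $h$. The pair $(S_n,J_n)$ is tight. Every weak limit $(S,J)$ has $J\in\mathcal J(\theta)$ almost surely, and $L(h)=\exp(h'S-\frac12h'Jh)$ has mean one for all $h$.*

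*Proof.* Let $\mathbb E_i$ condition on everything known just before $y_i$ is drawn. The $\psi_i$ are martingale differences with bounded conditional fourth moments. Hence $(S_n,J_n)$ is tight, $\max_i|\psi_i|=o_P(\sqrt n)$, and $n^{-1}\sum\psi_i\psi_i'=J_n+o_P(1)$.

Let $\zeta_i=(p_{\theta+h/\sqrt n}/p_\theta)^{1/2}-1$. Assumption 2 gives, uniformly,

$$\mathbb E_i\Big(\zeta_i-\frac{h'\psi_i}{2\sqrt n}\Big)^2=O(n^{-2}),\qquad\mathbb E_i\zeta_i=-\frac12\|s_{\theta+h/\sqrt n}-s_\theta\|^2=-\frac{h'\mathcal I_\theta(z_i,x_i)h}{8n}+O(n^{-3/2}).$$

It follows that $\sum\zeta_i=\frac12h'S_n-\frac18h'J_nh+o_P(1)$, that $\sum\zeta_i^2=\frac14h'J_nh+o_P(1)$, and that $\max|\zeta_i|=o_P(1)$. Expanding $\log L_n=2\sum\log(1+\zeta_i)$ proves the first claim.

The product $\prod_i(1+h'\psi_i/\sqrt n)$ has mean one and second moment at most $e^{C|h|^2}$. It equals $\exp(h'S_n-\frac12h'J_nh)+o_P(1)$. Uniform integrability gives $\mathbb EL(h)=1$.

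Finally, for any symmetric matrix $B$,

$$\operatorname{tr}(BJ_n)\le\frac1n\sum_i\sup_z\operatorname{tr}\big(B\,\mathcal I_\theta(z,x_i)\big)\overset P\to\int\sup_z\operatorname{tr}\big(B\,\mathcal I_\theta(z,x)\big)F(dx)=\max_{\tilde J\in\mathcal J(\theta)}\operatorname{tr}(B\tilde J).$$

The last equality holds because near-maximizers over $z$ can be selected measurably outside an $F$-null set (Bertsekas and Shreve, 1978, Proposition 7.50). Taking a countable dense set of $B$ shows that $J\in\mathcal J(\theta)$. ∎

Let $\gamma$ be a smooth radial function supported in the unit ball with $\int\gamma^2=1$. Define $c_1$ by $4\int\nabla\gamma\nabla\gamma'=c_1I$, and put $g_K(h)=K^{-\ell}\gamma(h/K)^2$. For $v\neq0$, let

$$\bar I_v(\theta)=\max_{J\in\mathcal J(\theta)}v'Jv>0 .$$

**Lemma 3.**

1. *If $h\sim g_K$ and the data are drawn from $P_{\theta+h/\sqrt n}$, then for every $A\succeq0$,*
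$$\liminf_n\mathbb E\operatorname{tr}\big(A\operatorname{Var}(h\mid\text{data})\big)\ge\frac{\Phi(\theta,A)}{1+c_1/(c_0K^2)} .$$
2. *For $t>0$ and $Z$ standard normal,*
$$\liminf_n\int\min\{dP_{\theta+tv/\sqrt n},\,dP_{\theta-tv/\sqrt n}\}\ge2\,\mathbb P\Big(Z>t\sqrt{\bar I_v(\theta)}\Big).$$

*Proof.* In each part, pass to a subsequence that attains the limit inferior and along which $(S_n,J_n)$ converges weakly to $(S,J)$.

For item 1, let $\Psi(L)=\min_{|a|\le K}\int(h-a)'A(h-a)\,g_K(h)L(h)\,dh$. The expectation in question is at least $\mathbb E_\theta\Psi(L_n)$. With $\tilde L_n(h)=\exp(h'S_n-\frac12h'J_nh)$,

$$\Psi(L_n)\ge\Psi(\tilde L_n)-C\int(\tilde L_n-L_n)^+g_K\,dh .$$

The last integral is $o_P(1)$, because $(\tilde L_n-L_n)^+$ is $o_P(1)$ for each $h$ and is at most $e^{K|S_n|}$ on the support of $g_K$. Since $\Psi\ge0$, the limit is at least $\mathbb E\Psi(L)$.

Give $(h,S,J)$ the density $g_K(h)L(h)$ relative to the product of Lebesgue measure and the law of $(S,J)$. By Lemma 2 this is a probability under which $h\sim g_K$. Denote its expectation by $\tilde{\mathbb E}$. Put $a=\tilde{\mathbb E}[h\mid S,J]$ and $T=\nabla_h\log(g_KL)$. Integration by parts in $h$ gives

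$$\tilde{\mathbb E}[(h-a)T']=-I,\qquad\tilde{\mathbb E}[TT']=\tilde{\mathbb E}J+c_1K^{-2}I .$$

The matrix Cauchy–Schwarz inequality yields

$$\mathbb E\Psi(L)=\tilde{\mathbb E}(h-a)'A(h-a)\ge\operatorname{tr}\big(A(\tilde{\mathbb E}J+c_1K^{-2}I)^{-1}\big).$$

By convexity $\tilde{\mathbb E}J\in\mathcal J(\theta)$, so (3) applies.

For item 2, the limit is at least $\mathbb E\min\{L(tv),L(-tv)\}$. Write $\bar I=\bar I_v(\theta)$. Take $Z$ independent of $(S,J)$, and set $Y=v'S+(\bar I-v'Jv)^{1/2}Z$. Then

$$\mathbb E\big[e^{sY-s^2\bar I/2}\mid S,J\big]=L(sv)\qquad\text{for all }s\in\mathbb R .$$

Taking expectations shows that $Y\sim N(0,\bar I)$. By conditional Jensen,

$$\mathbb E\min\{L(tv),L(-tv)\}\ge\mathbb E\,e^{-t|Y|-t^2\bar I/2}=2\,\mathbb P\big(Z>t\sqrt{\bar I}\big).\qquad∎$$

### A.2 The regret measure

*Proof of Theorem 1.* Pass to a subsequence that attains the limit inferior, which we may assume is finite. On $U=\{q>0\}$, the measures $nR_n(\theta)\,d\theta$ are bounded on compact sets. Along a further subsequence they converge vaguely on $U$ to a measure $\rho$, and $\lim n\mathcal R_n(q)\ge\int q\,d\rho$. We show that $\rho$ dominates both the absolutely continuous and the singular part of $\Gamma$. These parts are mutually singular, so $\rho\ge\Gamma$ follows. Below, $\varphi\ge0$ is continuous with compact support in $U$.

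*Step 1: the absolutely continuous part.* Take $\theta\in U$ at which Alexandrov's expansion and Assumption 1(2) hold. Put $G=\nabla^2V(\theta)-H(\theta)$. Uniformly in $\pi$ and $|h|\le K$,

$$nR(\pi,\theta+h/\sqrt n)=(\text{an affine function of }h)+\tfrac12h'\big(\nabla^2V(\theta)-\nabla^2W(\pi,\theta)\big)h+o(1).$$

Give $h$ any distribution on this ball. Take expectations, and subtract the value at the mean of $h$, which is nonnegative. The affine part cancels, leaving

$$\mathbb E\,nR(\pi,\theta+h/\sqrt n)\ge\tfrac12\operatorname{tr}\big((\nabla^2V(\theta)-\nabla^2W(\pi,\theta))\operatorname{Var}h\big)-o(1).$$

For $\eta>0$, the policies with $\|\nabla^2W(\pi,\theta)-H(\theta)\|\ge\eta$ form a compact set that contains no maximizer. Their regret is bounded away from zero near $\theta$, so their scaled regret diverges. Hence, uniformly over policies and distributions,

$$\mathbb E\,nR(\pi,\theta+h/\sqrt n)\ge\tfrac12\operatorname{tr}(G\operatorname{Var}h)-o(1).$$

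Apply this to the posterior under $g_K$, and use Lemma 3(1):

$$\liminf_n\int nR_n(\theta+h/\sqrt n)\,g_K(h)\,dh\ge\frac{\Phi(\theta,G)}{2\,(1+c_1/(c_0K^2))} .$$

Multiply by $\varphi(\theta)$ and integrate over $\theta$. The integrals on the left converge to $\int\varphi\,d\rho$, because $\int\varphi(\cdot-h/\sqrt n)g_K(h)\,dh\to\varphi$ uniformly, with supports in a fixed compact subset of $U$. Fatou's lemma and $K\to\infty$ give $\rho\ge\frac12\Phi(\theta,G(\theta))\,d\theta$. The right side is the absolutely continuous part of $\Gamma$.

*Step 2: a bound along lines.* Fix a unit vector $v$ and $0<T<K$. For $b\perp v$, let $f_b(t)=f(b+tv)$. By Fubini's theorem, $v'D^2f\,v$ is the measure $f_b''(dt)\,db$.

Fix $\theta_0=b+t_0v$ in the support of $\varphi$. For every $\pi$, the function

$$r(t)=R(\pi,b+tv)+\Lambda(t-t_0)^2$$

is nonnegative, and $r-f_b$ is convex. So for any bounded random $t$ with mean $\bar t$,

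$$\mathbb E\,r(t)\ge\mathbb E\,r(t)-r(\bar t)\ge\mathbb Ef_b(t)-f_b(\bar t)=\int\min\big\{\mathbb E(t-s)^+,\,\mathbb E(s-t)^+\big\}\,f_b''(ds). \tag{4}$$

The equality holds because, on a bounded interval, $f_b$ is an affine function plus $\int(\cdot-s)^+f_b''(ds)$, and $\mathbb E(t-s)^+-(\bar t-s)^+$ equals the displayed minimum.

Give $t$ the uniform prior on $[t_0-K/\sqrt n,\;t_0+K/\sqrt n]$. Apply (4) to the posterior and average over the data. Define

$$\beta_n(\theta)=\int_0^Th\int\min\{dP_{\theta+hv/\sqrt n},\,dP_{\theta-hv/\sqrt n}\}\,dh .$$

Suppose $|s-t_0|\le(K-T)/\sqrt n$. Then the prior's support contains every $t=s\pm h/\sqrt n$ with $0\le h\le T$. A minimum of integrals is at least the integral of the minimum, so the data average of the minimum in (4) is at least $\beta_n(b+sv)/(2K\sqrt n)$. Multiplying by $n$,

$$\frac1{2K}\int_{-K}^KnR_n(\theta_0+hv/\sqrt n)\,dh+\Lambda K^2\ge\frac{\sqrt n}{2K}\int_{|s-t_0|\le(K-T)/\sqrt n}\beta_n(b+sv)\,f_b''(ds).$$

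Integrate against $\varphi(\theta_0)\,d\theta_0$. The left side converges to $\int\varphi\,d\rho+\Lambda K^2\int\varphi\,d\theta$. The right side becomes

$$\int\beta_n(\theta)\Big[\frac1{2K}\int_{|h|\le K-T}\varphi(\theta+hv/\sqrt n)\,dh\Big]\,v'D^2f(d\theta)\,v .$$

By Lemma 3(2) and Fatou's lemma, at every $\theta\in U$,

$$\liminf_n\beta_n(\theta)\ge\beta^T(\theta):=\int_0^T2h\,\mathbb P\Big(Z>h\sqrt{\bar I_v(\theta)}\Big)dh .$$

A second use of Fatou's lemma gives the inequality of measures

$$\rho+\Lambda K^2\,d\theta\ge(1-T/K)\,\beta^T\,v'D^2f\,v .$$

Taking singular parts removes the term $\Lambda K^2\,d\theta$. Now let $K\to\infty$ and then $T\to\infty$. Since $\int_0^\infty h\,\mathbb P(Z>h)\,dh=\frac14$,

$$\rho\ge\frac{v'A(\theta)v}{2\bar I_v(\theta)}\,|M^s| . \tag{5}$$

*Step 3: the singular part.* Apply (5) to a countable dense set of directions. By continuity in $v$, we may take the supremum over $v$ in the density. Alberti's theorem gives $A(\theta)=aa'$ for $|M^s|$-almost every $\theta$. It remains to show that

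$$\sup_{v\ne0}\frac{(v'a)^2}{\bar I_v(\theta)}\ge\Phi(\theta,aa'),$$

which is a form of Elfving's duality.

Let $J_t$ minimize $a'(J+tI)^{-1}a$ over $\mathcal J(\theta)$, and put $v=(J_t+tI)^{-1}a$. The first-order condition says that $v'Jv\le v'J_tv$ for all $J\in\mathcal J(\theta)$. Thus $\bar I_v(\theta)\le v'(J_t+tI)v=v'a$, and

$$\frac{(v'a)^2}{\bar I_v(\theta)}\ge v'a=a'(J_t+tI)^{-1}a .$$

By (3), the right side tends to $\Phi(\theta,aa')$ as $t\to0$. So $\rho$ dominates the singular part of $\Gamma$. ∎

## Appendix B. Proofs of Proposition 1 and Theorem 2

### B.1 Plug-in policies

The vector $s(\theta)=\nabla W(\pi^*(\theta),\theta)+\Lambda\theta$ is a subgradient of $f$ at $\theta$. Write $\theta^u=\theta+u/\sqrt n$. Taylor's theorem gives

$$nR(\pi^*(\theta^u),\theta)=B_n(\theta,u)-C_n(\theta,u),$$

where

$$B_n(\theta,u)=n\big[f(\theta)-f(\theta^u)-s(\theta^u)'(\theta-\theta^u)\big]\ge0,$$

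$$C_n(\theta,u)=\int_0^1t\,u'\big[\nabla^2W(\pi^*(\theta^u),\theta^{tu})+\Lambda I\big]u\,dt .$$

Let $e_1,\dots,e_\ell$ be the coordinate vectors, let $c=2\sqrt\ell$, and define

$$\omega_r(\theta)=r^{-2}\sum_j\big[f(\theta+cre_j)+f(\theta-cre_j)-2f(\theta)\big]\ge0 .$$

**Lemma 4.**

1. *If $|u|\le T$, then $B_n(\theta,u)\le2T^2\omega_{T/\sqrt n}(\theta)$. If $|u-a|\le\eta$, then*
$$|B_n(\theta,u)-B_n(\theta,a)|\le2\eta(\eta+|a|)\,\omega_{\eta/\sqrt n}(\theta^a).$$
2. *$\sup_{r>0}\int e^{-|\theta|/2}\omega_r(\theta)\,d\theta<\infty$.*
3. *For fixed $a$ and $\eta$, vaguely,*
$$B_n(\theta,a)\,d\theta\to\tfrac12a'D^2f\,a,\qquad\omega_{\eta/\sqrt n}(\theta^a)\,d\theta\to c^2\operatorname{tr}D^2f .$$

*Proof.* Subtract from $f$ a supporting affine function at $\theta$. The result is convex and nonnegative, and its values at the points $\theta\pm cre_j$ sum to $r^2\omega_r(\theta)$. The convex hull of these points contains the ball of radius $2r$ about $\theta$. So the function is at most $r^2\omega_r(\theta)$ on that ball, and its subgradients on the closed ball of radius $r$ have norm at most $r\omega_r(\theta)$. Hence

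$$|s(\theta_1)-s(\theta_2)|\le2r\,\omega_r(\theta)\qquad\text{whenever }|\theta_1-\theta|,\,|\theta_2-\theta|\le r .$$

Item 1 follows from this bound, the inequality $B_n(\theta,u)\le\sqrt n\,|u|\,|s(\theta^u)-s(\theta)|$, and the identity

$$\frac{B_n(\theta,u)-B_n(\theta,a)}n=\big[f(\theta^a)-f(\theta^u)-s(\theta^u)'(\theta^a-\theta^u)\big]+\big(s(\theta^a)-s(\theta^u)\big)'(\theta-\theta^a).$$

The bracketed term lies between $0$ and $|s(\theta^a)-s(\theta^u)|\,|\theta^a-\theta^u|$.

For a continuous, compactly supported $\varphi$, Taylor's formula gives

$$\int\varphi(\theta)B_n(\theta,a)\,d\theta=\int_0^1t\int\varphi(\theta-ta/\sqrt n)\,a'D^2f(d\theta)\,a\;dt,$$

$$\int\varphi\,\omega_r\,d\theta=c^2\sum_j\int_{-1}^1(1-|t|)\int\varphi(\theta-tcre_j)\,e_j'D^2f(d\theta)\,e_j\;dt .$$

These hold first for smooth $f$. They extend to convex $f$ by mollification, since $s=\nabla f$ almost everywhere. Item 3 follows.

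The function $f$ grows at most quadratically. Integrating by parts against a cutoff shows that $\operatorname{tr}D^2f$ gives mass $O(T^\ell)$ to the ball of radius $T\ge1$. The second identity, extended to $\varphi=e^{-|\theta|/2}$ by monotone convergence, then proves item 2 for $r\le1$. For $r>1$, use $\omega_r(\theta)\le C(1+|\theta|^2)$. ∎

*Proof of Proposition 1.* We have $0\le C_n\le\Lambda|u|^2$. Cluster points of $\pi^*(\theta^u)$ are maximizers at $\theta$. So at almost every $\theta$, Assumption 1(2) gives $C_n(\theta,u)\to\frac12u'(H+\Lambda I)u$ locally uniformly in $u$. Conditions 1 and 2 and dominated convergence yield

$$\int q\,\mathbb E_\theta C_n(\theta,u_n)\,d\theta\to\frac12\int q\operatorname{tr}\big(\Sigma(H+\Lambda I)\big)\,d\theta .$$

Since $M=D^2f-(H+\Lambda I)\,d\theta$, it suffices to prove

$$\int q\,\mathbb E_\theta B_n(\theta,u_n)\,d\theta\to\frac12\int q\operatorname{tr}(\Sigma\,D^2f). \tag{6}$$

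We first truncate. Split $\{|u_n|>K\}$ into dyadic shells. Markov's inequality and Lemma 4 give

$$\int q\,\mathbb E_\theta\big[B_n\mathbf 1\{|u_n|>K\}\big]d\theta\le C\sum_{j\ge0}(2^jK)^{-2}\int e^{-|\theta|}\omega_{2^{j+1}K/\sqrt n}\,d\theta\le CK^{-2}.$$

The contribution of $\{|u_n|\le K,\ |\theta|>T\}$ is at most $CK^2e^{-T/2}$. By Fatou's lemma, $N_\theta$ obeys the moment bound in condition 1, so the right side of (6) can be truncated in the same way. It is therefore enough to show

$$\int\varphi(\theta)\,\mathbb E_\theta\big[\chi(u_n)B_n(\theta,u_n)\big]d\theta\to\frac12\iint\varphi(\theta)\chi(u)\,N_\theta(du)\;u'D^2f(d\theta)\,u \tag{7}$$

for continuous, compactly supported functions $0\le\varphi\le q$ and $\chi\ge0$.

Fix $\eta\in(0,1)$. Write $\chi$ as a finite sum of nonnegative continuous functions $\chi_j$, each supported within distance $\eta$ of a point $a_j$ in the support of $\chi$. Put

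$$\varphi_{n,j}(\theta)=\varphi(\theta)\,\mathbb E_\theta\chi_j(u_n),\qquad\varphi_j(\theta)=\varphi(\theta)\int\chi_j\,dN_\theta .$$

By Lemma 4(1), the left side of (7) differs from $\sum_j\int\varphi_{n,j}B_n(\theta,a_j)\,d\theta$ by at most

$$C\eta\sum_j\int\varphi_{n,j}(\theta)\,\omega_{\eta/\sqrt n}(\theta^{a_j})\,d\theta .$$

The functions $\varphi_{n,j}$ are uniformly bounded and have a common compact support. By condition 2, $\varphi_{n,j}(\theta_n)\to\varphi_j(\theta)$ whenever $\theta_n\to\theta$, for $(\operatorname{tr}D^2f)$-almost every $\theta$. The extended continuous mapping theorem (van der Vaart, 1998, Theorem 18.11) therefore lets us pass to the limit against the measures in Lemma 4(3).

The main term tends to $\frac12\sum_j\int\varphi_j\,a_j'D^2f\,a_j$. The error bound tends to $C\eta\,c^2\int\sum_j\varphi_j\operatorname{tr}D^2f$, which is $O(\eta)$ because $\sum_j\varphi_j\le\varphi\sup\chi$. Letting $\eta\to0$ proves (7). ∎

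### B.2 The two-wave experiment

*Proof of Theorem 2.* First hold $(\epsilon,k)$ fixed.

*Step 1: the first wave.* Consider the squared Hellinger distance between the laws of one first-wave observation under $\theta_1$ and $\theta_2$. It lies between two positive multiples of $|\theta_1-\theta_2|^2$. Near the diagonal this follows from Assumption 2 and $J(\cdot,\delta_0)\succeq c_0I$. Elsewhere it follows from identification and compactness.

Let $\theta^\circ$ be a net point nearest to $\theta$. The first-wave laws under $\theta$ and $\theta^\circ$ differ by $O(\sqrt{n_1}\,n^{-3})$ in total variation. Under $\theta^\circ$, apply Markov's inequality to the square root of the likelihood ratio. A net point $\theta_1$ has likelihood at least that of $\theta^\circ$ with probability at most $\exp(-c_2n_1|\theta_1-\theta^\circ|^2)$, for some $c_2>0$. A union bound gives

$$\sup_{\theta\in\Theta}P_\theta\big(|\tilde\theta-\theta|>n^{-3/10}\big)=O(n^{-2}). \tag{8}$$

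*Step 2: the second wave.* We have $J(\cdot,\delta_Q)\succeq\epsilon c_0I$. Given the first-wave observations, $\hat\theta_n$ is an average of independent, identically distributed terms with bounded fourth moments. By Lemma 1, their mean is $\theta+O(|\tilde\theta-\theta|^2)$ and their covariance is $J(\theta,\delta_Q)^{-1}+O(|\tilde\theta-\theta|)$. By (8), $n^2\,\mathbb E_\theta|\tilde\theta-\theta|^8$ is bounded. Hence $\mathbb E_\theta|u_n|^4$ is bounded uniformly in $n$ and $\theta$.

Suppose $\theta_n\to\theta\in\Theta^\circ$, where $\theta$ is interior to its cube $Q_k(\theta)$. With probability tending to one, $\tilde\theta\in Q_k(\theta)$ and the conditional bias is $O(n^{-3/5})$. Lyapunov's theorem shows that $u_n$ converges in distribution to $N(0,J(\theta,\delta_{Q_k(\theta)})^{-1})$. Proposition 1 now gives, vaguely on $\Theta^\circ$,

$$nR_n(\theta)\,d\theta\to\Gamma_{\epsilon,k}:=\tfrac12\operatorname{tr}\big(A(\theta)J(\theta,\delta_{Q_k(\theta)})^{-1}\big)\,|M|\;\ge\;\Gamma .$$

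*Step 3: refining the cubes.* By martingale convergence, $A_{Q_k(\theta)}\to A(\theta)$ for $|M|$-almost every $\theta$. Over designs of the form $(1-\epsilon)\delta+\epsilon\delta_0$, the functions $(\theta,A)\mapsto\operatorname{tr}(AJ(\theta,\cdot)^{-1})$ are uniformly bounded and uniformly Lipschitz on trace-one matrices, by Lemma 1. Their infimum is at most $\Phi(\theta,A)/(1-\epsilon)$. Therefore

$$\limsup_{k\to\infty}\Gamma_{\epsilon,k}(\Theta^\circ)\le\frac{\Gamma(\Theta^\circ)}{1-\epsilon}+\frac\epsilon2\,|M|(\Theta^\circ).$$

Since $\Gamma_{\epsilon,k}\ge\Gamma$, some sequence of pairs $(\epsilon,k)$ has $\Gamma_{\epsilon,k}\to\Gamma$ in total variation on $\Theta^\circ$. Vague convergence of Radon measures on $\Theta^\circ$ is metrizable. A diagonal sequence $(\epsilon_n,k_n)$ thus gives $nR_n\,d\theta\to\Gamma$ vaguely, and its construction does not involve a prior. Theorem 1, applied to procedures within $n^{-2}$ of $\mathcal R_n^*(q)$, completes the proof. ∎

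## Appendix C. Proof of Theorem 3

### C.1 Lower bound

The variance of $\theta$ is nonsingular. Indeed, if $a'\theta$ is degenerate, then $a'w$ is orthogonal to every section of $\mathcal K$, so $a=0$.

Let $t_1,t_2,\dots$ be dense in $\mathcal Z\times\mathcal X$, and fix $j$. Form a nonsingular Gaussian vector $\vartheta\in\mathbb R^N$ by appending $m(t_1),\dots,m(t_j)$ to $\theta$, omitting each variable that is an affine function of its predecessors. Gaussian regression gives

$$m=m_0+\phi'\vartheta,\qquad\phi=\operatorname{Var}(\vartheta)^{-1}\operatorname{Cov}(\vartheta,m(\cdot)), \tag{9}$$

with $m_0$ independent of $\vartheta$. The components of $\phi$ are continuous. They are linearly independent, because they are dual to the linear functionals that define $\vartheta$. Their span contains $\mathcal K(\cdot,t_1),\dots,\mathcal K(\cdot,t_j)$, and $\int w\phi'\,d\lambda=B:=(I_\ell\;\;0)$.

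Conditionally on $(m_0,\sigma)$, the data follow a normal linear model in $\vartheta$ with bounded regressors. This model satisfies Assumptions 2 and 3 on every ball, with $\delta_0=\nu$. Its information $J(\delta)=\iint\phi\phi'\sigma^{-2}\,\delta(dz\mid x)F(dx)$ does not depend on $\vartheta$. The welfare function $W(\pi,B\vartheta)$ satisfies Assumption 1, and its curvature measure is the product of $B'MB$ with Lebesgue measure on the last $N-\ell$ coordinates.

Apply Theorem 1 to continuous, compactly supported minorants of the density of $\vartheta$. Then apply Fatou's lemma over $(m_0,\sigma)$. For any sequence of procedures, we obtain

$$\liminf_nn\,\mathcal R_n\ge\frac12\int q\;\mathbb E\,\Phi_{\sigma,j}(A)\,d|M|,\qquad\Phi_{\sigma,j}(A)=\inf_\delta\operatorname{tr}\big(ABJ(\delta)^{-1}B'\big). \tag{10}$$

Let $G$ be any $N\times\ell$ matrix, and put $g=G'\phi$. Expanding the squared Frobenius norm of $J^{-1/2}B'A^{1/2}-J^{1/2}G$ gives

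$$\operatorname{tr}(ABJ^{-1}B')\ge2\operatorname{tr}(A^{1/2}BG)-\operatorname{tr}(G'JG).$$

Consequently

$$\Phi_{\sigma,j}(A)\ge2\int g'A^{1/2}w\,d\lambda-\int\sup_z\frac{|g(z,x)|^2}{\sigma(z,x)^2}\,F(dx).$$

The right side is continuous in $g$ for the uniform norm. By Assumption 4, every continuous $g$ is a uniform limit of admissible ones as $j\to\infty$. Take $g=\sigma(z,x)\,b(x)\,v(z,x)$, with $b$ and $v$ continuous and $|v|\le1$. Then

$$\liminf_j\Phi_{\sigma,j}(A)\ge2\int b\,\sigma\,v'A^{1/2}w\,d\lambda-\int b^2\,dF .$$

Let $b$ approach $\int\sigma|A^{1/2}w|\,d\nu$ in $L^2(F)$. Let $v$ approach $A^{1/2}w/|A^{1/2}w|$ in $L^2(\lambda)$, with $0/0=0$. The right side tends to $\Phi_\sigma(A)$. Fatou's lemma in (10) proves the lower bound.

### C.2 Attainment

Fix $(\epsilon,k)$. Use (9) with $\vartheta=\theta$, and let $P_\theta$ be the conditional law of the data given $\theta$. Thus $m=m_0+\phi'\theta$, where the law of $(m_0,\sigma)$ does not depend on $\theta$. We verify the conditions of Proposition 1.

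The density $\hat p$ is bounded below by a positive constant. Given $(m,\sigma)$ and the first-wave observations, $\hat\theta_n$ is an average of independent, identically distributed terms with mean exactly $\theta$. Their centered fourth moment is at most $C(1+\|m\|_\infty^4+\int\hat m^4\,d\lambda)$, and their covariance is

$$\int\frac{ww'\big(\sigma^2+(m-\hat m)^2\big)}{\hat p}\,d\lambda-\Big(\int w(m-\hat m)\,d\lambda\Big)\Big(\int w(m-\hat m)\,d\lambda\Big)'. \tag{11}$$

Jensen's inequality for cell averages gives $\mathbb E[\int\hat m^4\,d\lambda\mid m,\sigma]\le C(1+\|m\|_\infty^4)$. The supremum of a continuous Gaussian process has finite moments. So $\mathbb E_\theta|u_n|^4\le C(1+|\theta|^4)$, and condition 1 holds because $q$ is a normal density.

Now fix $(m_0,\sigma)$, and let $\theta_n\to\theta$ with $\theta$ interior to its cube $Q$. Then $\tilde\theta\in Q$ with probability tending to one. The regression functions $m_0+\phi'\theta_n$ are uniformly bounded and equicontinuous.

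On a cell $D$ with $\lambda(D)>0$, the mean squared error of $\hat m$ is at most the squared oscillation of $m$ on $D$ plus $C/(n_1\lambda(D))$. The same argument applies to the cell averages of $y^2$. There are $o(n_1)$ cells, so $\hat m-m$ and $\hat\sigma-\sigma$ tend to zero in $L^2(\lambda)$ in probability. With $a_Q=\sqrt{w'A_Qw+\epsilon}$, the covariance (11) converges in probability to

$$\Sigma_{\sigma,Q}=\int ww'\,\frac{\sigma}{a_Q}\Big(\int\sigma a_Q\,d\nu\Big)d\lambda .$$

Lyapunov's theorem shows that $u_n$ converges in distribution to $N(0,\Sigma_{\sigma,Q})$. Averaging over $(m_0,\sigma)$ verifies condition 2, with second-moment matrix $\mathbb E\,\Sigma_{\sigma,Q}$. Proposition 1 yields

$$n\,\mathcal R_n\to\frac12\int q(\theta)\,\mathbb E\operatorname{tr}\big(A(\theta)\Sigma_{\sigma,Q_k(\theta)}\big)\,|M|(d\theta).$$

As $k\to\infty$, $A_{Q_k(\theta)}\to A(\theta)$ for $|M|$-almost every $\theta$. The trace is bounded uniformly in $k$, and it converges to a limit that is at most

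$$\int\Big(\int\sigma\sqrt{w'A(\theta)w+\epsilon}\;d\nu\Big)^2dF .$$

This decreases to $\Phi_\sigma(A(\theta))$ as $\epsilon\to0$. Finally, $\int q\,d|M|<\infty$, because $|M|\le\operatorname{tr}D^2f$ has polynomial growth. Dominated convergence and the lower bound complete the proof. ∎
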